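\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem*{propA}{Proposition A {\rm(Prop.\,\ref{P:A})}}
\newtheorem*{propB}{Proposition B {\rm(Prop.\,\ref{P:B})}}
\newtheorem*{propC}{Proposition C {\rm(Props.\,\ref{P:C1} and~\ref{P:C2})}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\UU}{\mathcal U}
\newcommand{\av}{\underline a}
\newcommand{\inv}{^{-1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Multifraction reduction with padding]{Multifraction reduction with padding: universality and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multifraction reduction is a rewrite system designed to solve the word problem in the enveloping group of a gcd-monoid. We determine the groups it can reach when padding is allowed. Up to a free factor, every finitely presented group is the enveloping group of the interval monoid of a finite poset for which reduction is semi-convergent up to padding, with a padding controlled by the Dehn function. Hence the criterion of Dehornoy, Holt and Rees characterizes the finitely presented groups with a solvable word problem. We also prove that semi-convergence up to padding, and the embeddability of a gcd-monoid into its group, are undecidable.
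\end{abstract}

\maketitle

\section{Introduction}

Dehornoy \cite{Dit,Diu} proposed to attack the word problem for the enveloping group $\UU(M)$ of a gcd-monoid $M$ by rewriting alternating products of elements of $M$, called multifractions. Under suitable finiteness conditions, the method succeeds if reduction is \emph{semi-convergent}, meaning that every multifraction representing $1$ reduces to a trivial one. Dehornoy, Holt and Rees \cite{Dix} showed that it is enough for this to happen after \emph{padding} the multifraction with a computable number of trivial entries. They also showed that, for lcm presentations, semi-convergence up to padding is equivalent to Property~H of Dehornoy and Godelle~\cite{DG}.

The method is known to work under the $3$-Ore condition \cite{Dit} and, with padding, for Artin--Tits monoids of sufficiently large type \cite{GR,Dix}. To measure its strength, Dehornoy and Wehrung \cite{Div} constructed particular monoids, mostly from finite posets, for which it works without being convergent, or fails at a prescribed depth. These results leave open a basic question: \emph{which groups are within reach of the method?} Wehrung \cite{Weh} proved that every finitely presented group is, up to a free factor, the enveloping group of a gcd-monoid coming from a finite poset. But reduction usually fails for such monoids. In the face poset of a triangulated plane, the loop around a vertex admits no reduction, whatever the padding.

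We show that, with padding, the obstruction never lies in the group.

\begin{propA}
For every finitely presented group $G$, one can construct a finite poset whose interval monoid $M$ is a gcd-monoid such that $\UU(M)$ is the free product of $G$ and a free group of finite rank, and reduction is semi-convergent up to padding for $M$. Up to constants, the padding is bounded by any superadditive isoperimetric function of~$G$.
\end{propA}

So the sufficient condition of \cite{Dix} is also necessary.

\begin{propB}
A finitely presented group $G$ has a solvable word problem if and only if, for some free group $F$, the group $G*F$ is the enveloping group of a strongly noetherian gcd-monoid with finitely many basic elements for which reduction is semi-convergent up to computable padding.
\end{propB}

The padding required is linear for hyperbolic groups and quadratic for automatic groups. It cannot be dispensed with in Proposition~A: we show that a finite poset for which reduction is semi-convergent has a fundamental group with at most exponential Dehn function. Proposition~A also shows that semi-convergence up to an unspecified padding has no algorithmic consequence, as it occurs with groups whose word problem is unsolvable. This leads to our last result, which contrasts with the decidable cases found in~\cite{Div}.

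\begin{propC}
No algorithm decides whether reduction is semi-convergent up to padding for a gcd-monoid given as the interval monoid of a finite poset. No algorithm decides whether a gcd-monoid given by finitely many relations of the form $ab=cd$ embeds into its enveloping group.
\end{propC}

The idea behind Proposition~A is as follows. Reduction never inserts a factor $xx\inv$, so at first sight a loop cannot grow in order to cross the discs that make it trivial. However, a right lcm followed by a left lcm may create such a factor; the effects of combining the two operations in braid groups were studied by Dehornoy and Wiest~\cite{DW}. We attach to a simplicial complex some extra elements, which do not change its homotopy type. They allow the two corners at the ends of an edge of a loop to create one such factor each, and these two factors together then push the edge across any prescribed triangle.

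Our monoids are built for the purpose. The conjectures of \cite{Diu,DG,Dix} about the standard Artin--Tits monoids are not settled here.

Section~\ref{S:Red} recalls reduction and padding, and Section~\ref{S:Paths} translates them into moves on paths in a poset. The poset is constructed in Section~\ref{S:Poset}. Propositions~A and~B are proved in Section~\ref{S:Contr}, and Proposition~C in Section~\ref{S:Undec}. Section~\ref{S:End} lists what remains open.

\section{Reduction and padding}\label{S:Red}

\subsection{Reduction}

A \emph{gcd-monoid} is a cancellative monoid $M$ with no nontrivial invertible element in which any two elements have a left gcd and a right gcd. Two elements with a common right (resp.\ left) multiple then have a right (resp.\ left) lcm. The \emph{basic} elements are those obtained from the atoms by iterating the right, or the left, complement operation. The monoid is \emph{strongly noetherian} if every element has decompositions of bounded length into nontrivial factors. See \cite{Dit} for details.

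A \emph{multifraction} is a finite sequence $\av=a_1/\cdots/a_n$ in $M$. It represents the element $a_1a_2\inv a_3\cdots$ of $\UU(M)$. It is \emph{unital} if this element is $1$, and \emph{trivial} if all its entries are $1$. For $x\ne1$, the rule $R_{i,x}$ acts as follows.
\begin{itemize}
\item For $i$ even, it applies if $a_{i+1}=xb_{i+1}$ and $x,a_i$ have a right lcm $xb_i=a_ix'$. It replaces $a_{i-1},a_i,a_{i+1}$ with $a_{i-1}x',b_i,b_{i+1}$.
\item For $i\ge3$ odd, the definition is symmetric, with a left lcm.
\item For $i=1$, it deletes a common right divisor $x$ from $a_1$ and $a_2$.
\end{itemize}
These rules form \emph{reduction}. They preserve the represented element and, for $M$ strongly noetherian, every sequence of reductions is finite \cite{Dit}.

\begin{defi}
We write $\pad(\av)$ for the least $p$ such that $1/\cdots/1/\av$, with $2p$ added entries, reduces to a trivial multifraction, and put $\pad(\av)=\infty$ if there is none. Reduction is \emph{semi-convergent} if $\pad$ vanishes on unital multifractions. It is so \emph{up to padding} if $\pad$ is finite on them, and \emph{up to computable padding} if it is bounded on them by a computable function.
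\end{defi}

\begin{prop}[{\cite[Prop.\,1.6]{Dix}}]\label{P:DHR}
Let $M$ be a strongly noetherian gcd-monoid with finitely many basic elements. If reduction is semi-convergent up to computable padding for $M$, then the word problem of $\UU(M)$ is solvable.
\end{prop}

\subsection{Reversing steps}

Consider formal products of elements of $M$ and their inverses, up to merging adjacent factors of the same sign and deleting trivial factors. A \emph{reversing step} replaces a factor $y\inv x$ with $x'y'^{-1}$, where $yx'=xy'$ is the right lcm of $x$ and $y$. Or it replaces $yx\inv$ with $x'^{-1}y'$, where $x'y=y'x$ is their left lcm. The following is the comparison between reduction and split reduction of \cite[Sec.\,1.3]{Dix}. We recall the argument because we need the count.

\begin{lemm}\label{L:Pad}
If $p$ reversing steps transform $a_1a_2\inv a_3\cdots$ into the empty product, then $\pad(\av)\le p$. Conversely, if $\pad(\av)$ is finite, some sequence of reversing steps empties this product.
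\end{lemm}

\begin{proof}
If $a_i=1$ with $i\ge2$, then $R_{i,x}$ simply transfers the divisor $x$ from $a_{i+1}$ to $a_{i-1}$. Such transfers eliminate inner trivial entries at no cost. Consider a step involving a divisor $y$ of $a_i$ and a divisor $x$ of $a_{i+1}$. In $1/1/\av$, transfer $a_1,\dots,a_{i-1}$, and the part of $a_i$ other than $y$, two places to the left. Entry $i+1$ is now $1$ and entry $i+2$ is $y$, so $R_{i+2,x}$ performs the step. Thus each step costs one pair of trivial entries. Conversely, each rule $R_{i,x}$ is a reversing step.
\end{proof}

\section{Paths in a poset}\label{S:Paths}

\subsection{Interval monoids}

Let $P$ be a finite poset. Its \emph{interval monoid} $\Int(P)$ has generators $[x,y]$ for $x\le y$, and relations $[x,x]=1$ and $[x,y][y,z]=[x,z]$. Call $P$ a \emph{local lattice} if each $P^{\ge x}$ is a meet-semilattice and each $P^{\le x}$ is a join-semilattice. We use the following facts from \cite{Weh} and \cite[Sec.\,3]{Div}.

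The monoid $\Int(P)$ embeds into its group, and it is a gcd-monoid if and only if $P$ is a local lattice. Assume this holds. The divisors of an interval are intervals. Two nontrivial intervals have a common right multiple if and only if they have the form $[x,y]$, $[x,z]$ where $y,z$ have a common upper bound. Their right lcm is then $[x,y\vee z]$, with the join taken in $P^{\ge x}$. The situation on the left is symmetric. In particular, $\Int(P)$ is strongly noetherian and has finitely many basic elements.

\subsection{Moves}

A \emph{path} in $P$ is a finite sequence of elements in which consecutive terms are comparable. We identify paths that differ by repeating a term or by subdividing a monotone segment. Inner local maxima and minima are called \emph{peaks} and \emph{valleys}. The \emph{word} of a path has a letter $[x,y]$ for each step $x<y$ and a letter $[y,x]\inv$ for each step $x>y$. Homotopy refers to the order complex of $P$.

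In a local lattice, the reversing steps on the word of a path are the following \emph{moves}:
\begin{itemize}
\item[(J)] replace $y\ge x\le z$ with $y\le y\vee z\ge z$, if $y,z$ have a common upper bound;
\item[(M)] replace $y\le x\ge z$ with $y\ge y\wedge z\le z$, if $y,z$ have a common lower bound.
\end{itemize}
The join is taken in $P^{\ge x}$ and the meet in $P^{\le x}$. For $y=z$, these moves delete a backtrack. A closed path is \emph{contractible} if moves transform it into a constant path. The issue is whether null-homotopic closed paths are contractible.

The next lemma comes from \cite{Weh}; see also \cite[Sec.\,5]{Div}.

\begin{lemm}\label{L:Group}
Let $P$ be finite and connected.

{\rm(i)} The group $\UU(\Int(P))$ is the free product of $\pi_1(P)$ and a free group of rank $\#P-1$.

{\rm(ii)} A nonempty word in nontrivial intervals and their inverses that represents $1$ has a nonempty factor that is the word of a null-homotopic closed path.
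\end{lemm}

\begin{proof}
(i) The presentation shows that $\UU(\Int(P))$ is the fundamental group of the order complex with all vertices identified.

(ii) Join each $x$ to a base point, so that every path $\gamma$ defines an element $g(\gamma)$ of $\pi_1(P)$. Let $F$ be free on letters $t_x$, $x\in P$. There is a morphism from $\UU(\Int(P))$ to $\pi_1(P)*F$ mapping the word of each path $\gamma$ from $x$ to $y$ to $t_x\inv g(\gamma)t_y$. Cut the given word into maximal paths. No cancellation occurs at the cuts. So, by the normal form in free products, one of these paths is closed and satisfies $g(\gamma)=1$.
\end{proof}

The \emph{size} $|\av|$ of a multifraction on $\Int(P)$ is the least number of intervals needed to write its entries. Lemma~\ref{L:Group}(ii) allows one to empty a word by contracting closed paths one after the other. With Lemma~\ref{L:Pad}, this gives:

\begin{prop}\label{P:Crit}
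Let $P$ be a finite connected local lattice in which all null-homotopic closed paths are contractible. Then reduction is semi-convergent up to padding for $\Int(P)$. If $d$ is superadditive and $d(n)$ moves suffice for paths with $n$ steps, then $\pad(\av)\le d(|\av|)$ for every unital $\av$.
\end{prop}

In the other direction, padding bounds area.

\begin{prop}\label{P:Lower}
Let $P$ be a finite local lattice. If the multifraction of a closed path with $n$ steps has padding $p<\infty$, then the path bounds a diagram with at most $4(\#P)^{n+2p+2}$ triangles in the order complex of $P$.
\end{prop}

\begin{proof}
The padded multifraction corresponds to a sequence $x_0\le x_1\ge x_2\le\cdots$ with at most $n+2p+2$ terms. A rule $R_{i,x}$ yields another such sequence, in which only $x_{i-1}$ and $x_i$ may have changed, and the two are homotopic across at most four triangles. As reduction terminates, no sequence occurs twice.
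\end{proof}

Thus, if reduction is semi-convergent for $\Int(P)$, the Dehn function of $\pi_1(P)$ is at most exponential. This excludes, for instance, the Baumslag--Gersten group \cite{Pla}, although its word problem is solvable.

\section{The poset associated with a complex}\label{S:Poset}

\subsection{The construction}

Let $K$ be a finite connected simplicial complex of dimension at most $2$. A \emph{corner} of $K$ is a pair of distinct edges with a common vertex. It is \emph{closed} if it lies in a triangle, and \emph{open} otherwise.

\begin{defi}\label{D:Poset}
The poset $P_K$ has the following elements, and its order is generated by the indicated relations.
\begin{itemize}
\item[(a)] The simplices of $K$, ordered by inclusion.
\item[(b)] For each open corner $\kappa$, an element $\tau(\kappa)$ above both edges of $\kappa$. If $\kappa$ is closed, $\tau(\kappa)$ denotes the triangle containing it. All the elements $\tau(\kappa)$ are called \emph{roofs}.
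\item[(c)] For each edge $e$, each corner $\kappa$ containing $e$, and each triangle $f\ne\tau(\kappa)$ containing $e$, a \emph{key} $k=(e,\kappa,f)$ with $e<k<\tau(\kappa)$. We call $e$ its \emph{edge}, $\tau(\kappa)$ its \emph{home}, and $f$ its \emph{target}.
\item[(d)] For each key $k$, an element $k^+$ above $k$ and above its target.
\item[(e)] For each pair $\{k,k'\}$ of keys with the same edge, the same target and distinct homes, an element $c(k,k')$ above $k^+$ and $k'^+$.
\item[(f)] For each pair $\{k,k'\}$ of keys with the same edge such that the target of each is the home of the other, a \emph{patch} $g(k,k')$ above $k$ and $k'$, and below $k^+$ and $k'^+$.
\end{itemize}
\end{defi}

This is a partial order, since the relations increase along the list: vertices, edges, keys, roofs and patches, elements $k^+$, elements $c(k,k')$. The patches serve only to make $P_K$ a local lattice.

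The \emph{support} $|x|$ of an element $x$ is the subcomplex formed by the simplices below~$x$. An element has at most one roof below it, called its \emph{head}. A roof is its own head, and the head of $k^+$ and of $c(k,k')$ is the target of $k$. The other elements have no head. An element with a head has the same support as its head, and the support of a key or a patch is an edge. So a support is a simplex or the union of the two edges of an open corner. The latter occurs only for the roof of an open corner, which is maximal in $P_K$.

\begin{lemm}\label{L:Keys}
{\rm(i)} The keys below an element with head $h$ are all keys with home $h$, together with at most two keys with target $h$, whose homes are distinct. If a key $k$ with target $h$ lies below this element, so does $k^+$.

{\rm(ii)} If $g(k,k')$ is defined, it lies below every common upper bound of $k$ and $k'$.
\end{lemm}

\begin{proof}
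(i) The keys below a roof are those of which it is the home. The elements below $k^+$ are $k^+$, $k$, the elements below the target of $k$, and the patches $g(k,k')$. In such a patch, the home of $k'$ is the target of $k$, so no further key arises. The elements strictly below $c(k,k')$ are those below $k^+$ or $k'^+$.

(ii) A common upper bound with no head is a patch, hence is $g(k,k')$. If it has a head, then, by (i), the head is the home or the target of $k$, that is, the target of $k'$ or of $k$. By (i) again, the upper bound lies above $k'^+$ or $k^+$.
\end{proof}

\subsection{Lattice and homotopy properties}

\begin{prop}\label{P:Lattice}
The poset $P_K$ is a local lattice, and the inclusion of the face poset of $K$ into $P_K$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $x,y$ be incomparable, and let $L$ be the set of their common lower bounds. We claim:
\begin{equation}\label{E:Meet}
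\parbox{0.85\textwidth}{Each connected component of $L$ has a greatest element, and $L$ is empty or connected unless $x$ or $y$ is maximal.}
\end{equation}

Assume first that $x$ and $y$ have the same head $h$. Then $h$ is a triangle, and both elements are of type (d) or (e). An element of $L$ that is not below $h$ has the form $k$, $k^+$ or $g(k,\cdot)$, where $k$ is a key with target $h$ lying in $L$. There is at most one such key, since $x$ and $y$ are incomparable. So $L$ has a greatest element, namely $h$ or $k^+$.

Assume now that $x$ and $y$ have no common head. Then $L$ consists of vertices, edges, keys and patches. The supports of $x$ and $y$ share at most one edge, and all keys and patches in $L$ lie above this edge. If $x$ or $y$ has no head, then $L$ contains at most one key, by Lemma~\ref{L:Keys}(ii). Otherwise, let $h\ne h'$ be the two heads. By Lemma~\ref{L:Keys}(i), a key in $L$ has home $h$ and target $h'$, or conversely, and there is at most one of each kind. If both kinds occur, the patch of these two keys lies in $L$, by Lemma~\ref{L:Keys}(ii), and it is the only patch in $L$. In all cases, the component of the common edge, if there is one, has a greatest element, and the other components are single vertices. If $L$ is disconnected, so is $|x|\cap|y|$. Then one of the supports is not a simplex, so $x$ or $y$ is maximal. This proves \eqref{E:Meet}.

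The first part of \eqref{E:Meet} shows that each $P_K^{\ge z}$ is a meet-semilattice. Two incomparable elements of $P_K^{\le z}$ are not maximal in $P_K$, so they have a meet or no common lower bound. Hence $P_K^{\le z}$ with a least element adjoined is a finite lattice, and $P_K^{\le z}$ is a join-semilattice.

Finally, all supports are contractible. By Quillen's fibre lemma \cite[Prop.\,1.6]{Qui}, the inclusion is a homotopy equivalence.
\end{proof}

We record the two joins that will be used.

\begin{lemm}\label{L:Joins}
The least upper bound of the two edges of a corner $\kappa$ is $\tau(\kappa)$. If $c(k,k')$ is defined, it is the only common upper bound of $k$ and $k'$.
\end{lemm}

\begin{proof}
An element whose support contains both edges of $\kappa$ has head $\tau(\kappa)$. A common upper bound of $k$ and $k'$ is not a patch, as these keys have the same target~$f$. Its head is the home or the target of each of them. The two homes and $f$ are pairwise distinct, so the head is $f$, and the element is $c(k,k')$.
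\end{proof}

\section{Contracting closed paths}\label{S:Contr}

\subsection{Descending to the complex}

A path is \emph{standard at $x$} if it has the form
\[
x\ge v_0<e_1>v_1<\cdots<e_n>v_n\le x,
\]
where $\delta=(v_0,e_1,\dots,e_n,v_n)$ is an edge path of $K$. Its ends lie in $|x|$.

\begin{lemm}\label{L:Descent}
A closed path of $P_K$ with $n$ steps can be transformed, using $O(n)$ moves, into a constant path or a standard path with $O(n)$ edges.
\end{lemm}

\begin{proof}
Let $z$ be neither a vertex nor an edge. Then any two lower covers of $z$ have a common lower bound. Indeed, if $z$ is a roof, each lower cover lies above an edge of $|z|$, and any two of these edges share a vertex. Otherwise, all lower covers lie above one and the same edge.

So a peak $y<z>y'$ can be lowered: subdivide its two sides by lower covers of $z$ and apply (M) to them. This replaces $z$ with at most two lower peaks. The height of $P_K$ is at most $5$, so, after $O(n)$ moves, all peaks are edges. If no peak is left, at most one move makes the path constant. Otherwise, all valleys are vertices and the path is standard.
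\end{proof}

\subsection{Crossing a triangle}

We now consider a subpath
\begin{equation}\label{E:Sub}
e'>u<e>v<e'',
\end{equation}
where $e=uv$, and $e',e''$ are edges distinct from $e$. Put $\kappa'=\{e',e\}$ and $\kappa''=\{e,e''\}$.

\begin{lemm}\label{L:Cross}
Let $f=uvw$ be a triangle. A bounded number of moves achieves each of the following.

{\rm(i)} If $e'=uw$, replace $e'>u<e>v$ with $e'>w<wv>v$.

{\rm(ii)} If $f$, $\tau(\kappa')$, $\tau(\kappa'')$ are pairwise distinct, replace $u<e>v$ in \eqref{E:Sub} with the path $u<uw>w<wv>v$, leaving the rest unchanged.
\end{lemm}

\begin{proof}
(i) The move (J) at $u$ gives $e'<f>v$, which is $e'<f>wv>v$. Then (M) at $f$ gives the result.

(ii) Let $k'=(e,\kappa',f)$ and $k''=(e,\kappa'',f)$. By Lemma~\ref{L:Joins}, the move (J) replaces $e'>u<e$ with $e'<\tau(\kappa')>e$, which is $e'<\tau(\kappa')>k'>e$. The meet of $e'$ and $k'$ is $u$, so (M) gives $e'>u<k'>e$, that is, $e'>u<e<k'>e$. Doing the same at $v$, we obtain
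\[
e'>u<e<k'>e<k''>e>v<e''.
\]
Now apply (J) between the two keys. By Lemma~\ref{L:Joins}, the middle part becomes
\[
e<k'^+<c(k',k'')>k''>e.
\]
The key $k''$ is not below $k'^+$, so their meet is $e$, and (M) gives $e<k'^+>e<k''>e$. Delete the backtrack through $k''$. Write what remains as $e<k'^+>f>e$, and apply (M) to $e<k'^+>f$. This gives $e<f>e$.

So $u<e>v$ has become $u<f>v$, which is $u<uw<f>wv>v$. A last move (M) replaces $f$ with $w$.
\end{proof}

\subsection{The induction}

Consider a null-homotopic standard path at $x$, with edge path $\delta$ of length $n$. Close $\delta$ by an edge path $\eta$ of $|x|$. The resulting loop is null-homotopic in $K$, by Proposition~\ref{P:Lattice} and because $P_K^{\le x}$ is a cone. Let $A$ be the least number of triangles in a van Kampen diagram over $K$ for $\delta\eta$, as $\eta$ varies.

\begin{lemm}\label{L:Contract}
The standard path is contractible in $O(A+n+1)$ moves.
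\end{lemm}

\begin{proof}
For $n=0$, one move suffices. For $n>0$, we show that a bounded number of moves yields a standard path for which $3A+2n$ is smaller.

A backtrack of $\delta$ can be deleted. If the first edge lies in $|x|$, it can be absorbed, since (J) transforms $x\ge e_1>v_0<e_1>v_1$ into $x\ge v_1$. The same holds for the last edge. These operations decrease $n$ and do not increase $A$. So assume that none of them applies, and take a diagram with $A$ triangles.

We claim that some edge $e$ of $\delta$ borders a triangle $f$ of the diagram and occurs in a subpath of the form \eqref{E:Sub}.

Suppose that $|x|$ is a vertex. Then $\delta$ is closed and has no backtrack, so the diagram is not a tree. By minimality, each of its disc components has at least three boundary edges. One of these is neither the first nor the last edge of $\delta$, and it is suitable.

Suppose that $|x|$ is not a vertex. The segment $x\ge v_0$ can be subdivided by an edge of $|x|$, and so can $v_n\le x$. So every edge of $\delta$ occurs in a subpath \eqref{E:Sub}, where $e'$ and $e''$ belong to $\delta$ or to $|x|$. If no edge of $\delta$ borders a triangle, the first one is traversed twice by the boundary of the diagram. It is not in $|x|$, so both traversals belong to $\delta$. The part of $\delta$ between them bounds a subdiagram, which is not a tree because $\delta$ has no backtrack. Hence an edge of $\delta$ borders a triangle after all. This proves the claim.

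There are now three cases.

\emph{Case 1: $f$ is $\tau(\kappa')$ or $\tau(\kappa'')$.} Apply Lemma~\ref{L:Cross}(i) or its mirror image, and delete the resulting backtrack if there is one. Then $A$ decreases and $n$ does not increase.

\emph{Case 2: $\tau(\kappa')=\tau(\kappa'')\ne f$.} As $\kappa'\ne\kappa''$, this roof is a triangle $f'$ with sides $e',e,e''$. Let $w'$ be its vertex opposite $e$. Lemma~\ref{L:Cross}(i) for $f'$, followed by a deletion, transforms \eqref{E:Sub} into $e'>w'<e''$. At least one of $e',e''$ belongs to $\delta$. Otherwise $|x|$ would contain two sides of $f'$, hence $f'$, and $e$ would be a first edge lying in $|x|$. Each of $e',e''$ that belongs to $\delta$ is now a backtrack, which we delete. So $n$ decreases by at least $2$, while $A$ increases by at most $1$.

\emph{Case 3: $f$, $\tau(\kappa')$, $\tau(\kappa'')$ are pairwise distinct.} Apply Lemma~\ref{L:Cross}(ii). Then $A$ decreases and $n$ increases by $1$.

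In each case, $3A+2n$ decreases.
\end{proof}

\subsection{Universality}

\begin{prop}\label{P:A}
Let $G$ be a finitely presented group, and let $K$ be a finite connected simplicial complex of dimension at most $2$ with fundamental group $G$. Then $M=\Int(P_K)$ is a gcd-monoid, $\UU(M)$ is the free product of $G$ and a free group of finite rank, and reduction is semi-convergent up to padding for $M$.

Moreover, let $d$ be a superadditive function with $d(n)\ge n$ that bounds the Dehn function of $K$. Then there is a constant $C$ such that $\pad(\av)\le C\,d(C|\av|)$ for every unital multifraction $\av$.
\end{prop}

\begin{proof}
The first two assertions follow from Proposition~\ref{P:Lattice} and Lemma~\ref{L:Group}. By Lemmas~\ref{L:Descent} and~\ref{L:Contract}, a null-homotopic closed path with $n$ steps is contractible in at most $C\,d(Cn)$ moves, for a suitable $C$. Apply Proposition~\ref{P:Crit}.
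\end{proof}

Note that $K$, hence $P_K$, can be computed from a finite presentation of $G$.

\begin{prop}\label{P:B}
For a finitely presented group $G$, the following are equivalent.

{\rm(i)} The word problem of $G$ is solvable.

{\rm(ii)} For some free group $F$, the group $G*F$ is the enveloping group of a strongly noetherian gcd-monoid with finitely many basic elements for which reduction is semi-convergent up to computable padding.
\end{prop}

\begin{proof}
If (i) holds, the Dehn function $D$ of $K$ is computable, and we apply Proposition~\ref{P:A} with $d(n)=n(D(n)+1)$. If (ii) holds, then Proposition~\ref{P:DHR} solves the word problem of $G*F$, hence that of $G$.
\end{proof}

Every finitely generated group with a solvable word problem embeds into a finitely presented one with the same property \cite{Cla}. So a finitely generated group has a solvable word problem if and only if it embeds into the enveloping group of a monoid as in (ii). If its word problem is in NP, it embeds into a finitely presented group with a polynomial Dehn function \cite{BORS}, and the padding can be taken polynomial.

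\section{Undecidability}\label{S:Undec}

Fix a torsion-free finitely presented group $G$ with an unsolvable word problem. The group of \cite{Bri} will do, as it is built from a free group by HNN extensions. Fix a complex $K$ for $G$. Consider closed edge paths
\[
\omega=(v_0,e_0,v_1,e_1,\dots,e_{m-1},v_0),\qquad m\ge3,
\]
that have no backtrack when read cyclically. It is undecidable whether such a path is null-homotopic, and, if it is not, it has infinite order.

\subsection{Semi-convergence up to padding}

Let $Q_\omega$ be obtained from $P_K$ by adding elements $s_i$ and $t_i$, for $i$ in $\mathbb Z/m\mathbb Z$, with
\[
v_i<s_i\qquad\text{and}\qquad s_i,\ s_{i+1},\ e_i<t_i.
\]
We call the set of the new elements the \emph{crown}.

\begin{prop}\label{P:C1}
The poset $Q_\omega$ is a local lattice, and reduction is semi-convergent up to padding for $\Int(Q_\omega)$ if and only if $\omega$ is not null-homotopic. Hence semi-convergence up to padding is undecidable for interval monoids of finite local lattices.
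\end{prop}

\begin{proof}
The supports of $s_i$ and $t_i$ are $v_i$ and $e_i$. As $e_i\ne e_{i+1}$, the meet of $t_i$ and $t_{i+1}$ is $s_{i+1}$. For any other incomparable pair involving a new element, the common lower bounds are faces of an edge, and they are disconnected only if one member of the pair is a maximal element $t_i$. So \eqref{E:Meet} still holds. As in Proposition~\ref{P:Lattice}, the poset $Q_\omega$ is a local lattice, homotopy equivalent to $K$. No new element lies above a key or above two edges, so Lemmas~\ref{L:Joins} and~\ref{L:Cross} are unaffected. The closed path
\[
\gamma:\quad s_0<t_0>s_1<t_1>\cdots<t_{m-1}>s_0
\]
is freely homotopic to $\omega$.

Assume that $\omega$ is null-homotopic. Then the multifraction of $\gamma$ is unital. Its entries are atoms. The elements $t_i,t_{i+1}$ have no common upper bound, and $s_i,s_{i+1}$ have no common lower bound. So no reversing step modifies it, and its padding is infinite by Lemma~\ref{L:Pad}.

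Assume that $\omega$ is not null-homotopic, and consider a null-homotopic closed path. Lower its peaks as in Lemma~\ref{L:Descent} as long as possible. A peak $s_i$ can always be lowered. A peak $t_i$ can be lowered unless its two neighbours are $s_i$ and $s_{i+1}$, because each of these has a common lower bound with $e_i$. So the remaining peaks are edges, flanked by vertices, or elements $t_i$, flanked by elements of the crown. Consecutive peaks share a valley, so they are all of the same kind. If there is no peak, the path is clearly contractible.

If the peaks are edges, the path is standard. The proof of Lemma~\ref{L:Contract} applies unchanged, since the support of a new element is a vertex or an edge. Otherwise the path lies in the crown, and we delete its backtracks. What remains winds some number of times around $\gamma$. This number is zero because $\omega$ has infinite order, so the path is constant. Proposition~\ref{P:Crit} concludes.
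\end{proof}

\subsection{Embeddability}

We use two results of Wehrung, in the form in which they are applied in \cite[Secs.\,4 and~7]{Div}. Let $P$ be a finite local lattice of height $2$, let $u$ be minimal and $f$ maximal, and assume that exactly two elements $e,e'$ lie strictly between them. Let $\mathcal C$ be the category obtained from $P$ by keeping the arrows $u\to e\to f$ and $u\to e'\to f$ distinct, and let $M$ be its universal monoid. Thus $M$ is presented by the atoms of $\Int(P)$ and the relations of length two between them, except $[u,e][e,f]=[u,e'][e',f]$. Then:
\begin{itemize}
\item $M$ is a gcd-monoid \cite[Props.\,9.5 and~9.6]{Weh};
\item $M$ embeds into its group if and only if some functor from $\mathcal C$ to a group is injective on each hom-set \cite[Thm.\,10.1]{Weh}.
\end{itemize}

\begin{prop}\label{P:C2}
It is undecidable whether a gcd-monoid given by finitely many relations of the form $ab=cd$ embeds into its enveloping group.
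\end{prop}

\begin{proof}
Given $\omega$, attach a triangulated annulus to $K$, with one boundary along $\omega$ and the other a cycle of length $3$ on new vertices. The resulting simplicial complex $L$ retracts onto $K$ by deformation. Fill this cycle with a new triangle $f$, let $u$ be a vertex of $f$, and let $P$ be the face poset of $L\cup f$. It is a local lattice. Form $\mathcal C$ and $M$ as above.

The nerve of $\mathcal C$ is the barycentric subdivision of $L\cup f$, cut open along the segment from $u$ to the centre of $f$. It retracts onto $L$ by deformation, and the loop formed by the two arrows from $u$ to $f$ is freely homotopic to $\omega^{\pm1}$. These two arrows form the only hom-set with more than one element. They are separated by a functor to a group if and only if they are distinct in the fundamental groupoid. So $M$ embeds into its group if and only if $\omega$ is not null-homotopic.
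\end{proof}

By \cite[Sec.\,2]{Div}, embeddability is equivalent to semi-convergence for multifractions with at most two entries. So this first approximation of semi-convergence is already undecidable.

\section{Open questions}\label{S:End}

Without padding, the range of the method is not known. By Proposition~\ref{P:Lower}, the fundamental group of a finite local lattice for which reduction is semi-convergent has an at most exponential Dehn function, but we have no characterization of these groups. Nor do we know whether semi-convergence itself, with no padding and no bound on the number of entries, is decidable for interval monoids.

For an Artin--Tits group $A$, Proposition~A provides a gcd-monoid with enveloping group $A*F$ for which reduction is semi-convergent up to padding. So no obstruction to Property~H can come from a property of $A$ that is shared by the groups $A*F$. Conversely, Propositions~A and~C show that a proof for the standard monoid has to use more than the lattice and finiteness properties common to all the monoids considered here. They also show that a solution of the word problem cannot be derived from padded semi-convergence by a general argument, unless the padding is bounded effectively.

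\begin{thebibliography}{99}

\bibitem{BORS} J.-C. Birget, A.\,Yu. Olshanskii, E. Rips, M.\,V. Sapir, \emph{Isoperimetric functions of groups and computational complexity of the word problem}, Ann. of Math. 156 (2002), 467--518.

\bibitem{Bri} J.\,L. Britton, \emph{The word problem}, Ann. of Math. 77 (1963), 16--32.

\bibitem{Cla} C.\,R.\,J. Clapham, \emph{An embedding theorem for finitely generated groups}, Proc. London Math. Soc. 17 (1967), 419--430.

\bibitem{Dit} P. Dehornoy, \emph{Multifraction reduction I: The 3-Ore case and Artin--Tits groups of type FC}, J. Comb. Algebra 1 (2017), 185--228.

\bibitem{Diu} P. Dehornoy, \emph{Multifraction reduction II: Conjectures for Artin--Tits groups}, J. Comb. Algebra 1 (2017); arXiv:1606.08995.

\bibitem{DG} P. Dehornoy, E. Godelle, \emph{A conjecture about Artin--Tits groups}, J. Pure Appl. Algebra 217 (2013), 741--756.

\bibitem{Dix} P. Dehornoy, D.\,F. Holt, S. Rees, \emph{Multifraction reduction IV: Padding and Artin--Tits monoids of sufficiently large type}, arXiv:1701.06413.

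\bibitem{Div} P. Dehornoy, F. Wehrung, \emph{Multifraction reduction III: The case of interval monoids}, J. Comb. Algebra 1 (2017), 341--370.

\bibitem{DW} P. Dehornoy, B. Wiest, \emph{On word reversing in braid groups}, Internat. J. Algebra Comput. 16 (2006), 941--957.

\bibitem{GR} E. Godelle, S. Rees, \emph{Rewriting systems in sufficiently large Artin--Tits groups}, arXiv:1511.02789.

\bibitem{Pla} A.\,N. Platonov, \emph{An isoperimetric function of the Baumslag--Gersten group}, Moscow Univ. Math. Bull. 59 (2004), 12--17.

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{Weh} F. Wehrung, \emph{Gcd-monoids arising from homotopy groupoids}, Semigroup Forum 97 (2018), 493--522.

\end{thebibliography}

\end{document}
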